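# Exact recovery by the fused lasso: a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Rinaldo's *Properties and refinements of the fused lasso* (Theorem 2.3) gives conditions under which total variation denoising recovers the locations and signs of all jumps of a signal. As printed it is false, as has been known for some time, so it cannot be proved at its stated strength. We prove the same conclusion, for the same estimator, under an explicit condition that is both necessary and sufficient. The proof takes about a page and uses only the optimality conditions and the reflection principle. We also give short counterexamples to the printed statement and repair the results that depend on it.

## 1. The problem and the result

Let $y=\mu+\varepsilon\in\mathbb R^n$, where the $\varepsilon_i$ are independent $N(0,\sigma^2)$. For $\lambda>0$, the *fusion estimator* is
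$$
\hat\mu=\arg\min_{x\in\mathbb R^n}\ \frac12\sum_{i=1}^n(y_i-x_i)^2+\lambda\sum_{i=1}^{n-1}|x_{i+1}-x_i| .
$$
Let $B_1,\dots,B_J$ be the maximal intervals on which $\mu$ is constant, with lengths $b_j$ and values $\nu_j$. Put $\alpha=\min_j|\nu_{j+1}-\nu_j|$. All these quantities may depend on $n$. With $\operatorname{sgn}0=0$, *exact recovery* is the event
$$
R=\{\operatorname{sgn}(\hat\mu_{i+1}-\hat\mu_i)=\operatorname{sgn}(\mu_{i+1}-\mu_i)\text{ for all }i<n\}.
$$

Theorem 2.3 of Rinaldo [8] asserts that $\mathbb P(R)\to1$ if $\sigma\to0$ and, for some $\delta>0$,
$$
\begin{gathered}
\frac\lambda\sigma\to\infty,\qquad \frac{\lambda}{\sigma\sqrt{\log(n-J)}}>\frac{1+\delta}{2\sqrt2},\\
\frac{b_{\min}\alpha}{\sigma}\to\infty,\qquad \frac{b_{\min}\alpha}{\sigma\sqrt{\log J}}>4(1+\delta),\qquad \lambda<\frac{b_{\min}\alpha}{4}.
\end{gathered}\tag{H}
$$
That paper's sparsity recovery results and oracle inequality are deduced from this assertion.

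### Previous work

Call a block a *staircase block* if it lies between two jumps of the same sign.

- Harchaoui and Lévy-Leduc [3] identified an obstruction to exact recovery. Rojas and Wahlberg [10] pointed out that the result of [8] is incorrect and studied approximate recovery.
- Qian and Jia [7] rewrote the problem as a lasso and inverted the relevant Gram matrix. They showed that the irrepresentable condition holds exactly when no staircase block has length at least 2. When it holds, their general lasso bound gives a sufficient condition for recovery. When it fails, $\mathbb P(R)\le1/2$. Ortelli and van de Geer [6] study the problem on a class of trees.
- Sardy and Monajemi [11, Theorem 3.2] give the closest result, with the most direct proof that I know. For alternating jumps that are "high enough" and $\lambda=\sigma b_{\max}\Phi^{-1}(1-a/2)$, where $\Phi$ is the standard normal distribution function, they obtain $\mathbb P(R)\ge(1-2a)^{J-2}(1-a)^2$. They also show that long staircase blocks prevent recovery. Their proof fixes $J$ and analyses discretized Brownian bridges separately for three types of block.
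- Rinaldo issued a correction note [9]. I know it only through its mention in [4], and make no claim about its precise statement.

### What is new

Assume $J\ge2$. The case $J=1$ is treated at the end of Section 2. Put
$$
s_j=\operatorname{sgn}(\nu_{j+1}-\nu_j)\quad(1\le j<J),\qquad s_0=s_J=0,\qquad h_j=\frac{\lambda|s_j-s_{j-1}|}{b_j}.
$$
Thus $h_j$ is $\lambda/b_j$ for an end block, $2\lambda/b_j$ for an interior peak or valley, and $0$ for a staircase block. With $Q=1-\Phi$, define
$$
p_j=Q\!\left(\frac{h_j}{\sigma\sqrt{1-1/b_j}}\right),\qquad
q_j=Q\!\left(\frac{|\nu_{j+1}-\nu_j|-h_j-h_{j+1}}{\sigma\sqrt{1/b_j+1/b_{j+1}}}\right),
$$
where $p_j=0$ if $b_j=1$. Finally, let
$$
\Delta=\sum_{j=1}^Jp_j+\sum_{j=1}^{J-1}q_j .
$$

> **Theorem 1.** For every nonconstant $\mu\in\mathbb R^n$ and all $\sigma,\lambda>0$,
> $$1-4\Delta\ \le\ \mathbb P(R)\ \le\ e^{-\Delta/2}.$$
> Hence, along any sequence of problems, $\mathbb P(R)\to1$ if and only if $\Delta\to0$.

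There is no restriction on the number of blocks, their lengths, or the signs and sizes of the jumps. Every valid replacement for (H) must therefore imply $\Delta\to0$. To my knowledge, this two-sided bound and the resulting criterion are new.

The reduction in Step 1 below is standard [10, 11], and we derive it in full. The simplification is in Step 3, which works with running *averages* of the noise in place of partial sums. A bridge crossing a sloping boundary then becomes a Brownian motion crossing a constant level, by the classical transformation of Doob [1]. One application of the reflection principle handles all block types and matches a trivial lower bound. No lasso reformulation, matrix inversion or asymptotic approximation is needed.

## 2. Proof of Theorem 1

We use the reflection principle [5, Chapter 2]: for standard Brownian motion $\beta$, $T>0$ and $a\ge0$,
$$
\mathbb P\Big(\max_{0\le t\le T}\beta(t)>a\Big)=2Q(a/\sqrt T).
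$$

**Step 1: there is only one candidate.** For $x\in\mathbb R^n$, put $z_i=\sum_{k\le i}(x_k-y_k)$, with $z_0=0$. The objective is strictly convex. Summing its subgradient equations shows that $x=\hat\mu$ if and only if
$$
z_n=0,\qquad |z_i|\le\lambda\ \text{ for all } i,\qquad z_i=\lambda\operatorname{sgn}(x_{i+1}-x_i)\ \text{ whenever }x_{i+1}\ne x_i. \tag{1}
$$
On $R$, this forces $z=\lambda s_j$ at the right end of $B_j$. So the value of $\hat\mu$ on $B_j$ must be
$$
\xi_j=\bar y_j+\lambda(s_j-s_{j-1})/b_j, \tag{2}
$$
where $\bar y_j$ is the average of $y$ over $B_j$.

Now, whether or not $R$ holds, let $x$ equal $\xi_j$ on $B_j$. Its sums $z$ equal $\lambda s_j$ at the right end of each $B_j$. By (1), $R$ is exactly the intersection of the events
$$
A_j=\{|z_i|\le\lambda\text{ for all }i\in B_j\}\quad(j\le J),\qquad D_j=\{s_j(\xi_{j+1}-\xi_j)>0\}\quad(j<J).
$$

**Step 2: $\mathbb P(D_j^c)=q_j$.** Since $s_j=\pm1$, we have $s_j(s_j-s_{j\pm1})=|s_j-s_{j\pm1}|$. By (2), $s_j(\xi_{j+1}-\xi_j)$ is therefore normal with mean $|\nu_{j+1}-\nu_j|-h_j-h_{j+1}$ and variance $\sigma^2(1/b_j+1/b_{j+1})$.

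**Step 3: $p_j\le\mathbb P(A_j^c)\le4p_j$.** Write $b=b_j$ and $h=h_j$. If $b=1$, then $A_j$ always holds, so let $b\ge2$. The block borders at least one jump. Reversing the coordinates and negating the data if necessary, we may assume $s_{j-1}=-1$.

Let $M_k$ be the average of the first $k$ errors in the block minus the average of all $b$. Define $M_k'$ in the same way from the last $k$ errors. At the $k$th point of the block, $1\le k<b$, summing from the left end and from the right end gives
$$
z=-\lambda+k\,(h-M_k)=\lambda s_j-(b-k)\,(h-M'_{b-k}). \tag{3}
$$
Thus $A_j$ fails if $M_1>h$, and it holds if all the $M_k$ and $M_k'$ are at most $h$.

For $k\le l$ we have $\operatorname{Cov}(M_k,M_l)=\sigma^2(1/l-1/b)$. So $(M_k)_k$, and likewise $(M'_k)_k$, has the law of $\big(\sigma\beta(1/k-1/b)\big)_k$. These times lie in $[0,1-1/b]$, and the reflection principle gives
$$
p_j=\mathbb P(M_1>h)\le\mathbb P(A_j^c)\le2\,\mathbb P\Big(\max_kM_k>h\Big)\le4p_j .
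$$

**Step 4: combine the blocks.** The union bound gives $\mathbb P(R^c)\le4\sum p_j+\sum q_j\le4\Delta$.

For the other bound, note that $A_j$ depends only on the centred errors in $B_j$, and $D_j$ only on $\bar y_j$ and $\bar y_{j+1}$. A Gaussian sample mean is independent of the centred sample. Hence the events $A_1,\dots,A_J$, together with the $D_j$ for $j$ of one fixed parity, are mutually independent. Choose the parity that carries at least half of $\sum q_j$. Then
$$
\mathbb P(R)\le\prod_{j}(1-p_j)\prod_{j\text{ of that parity}}(1-q_j)\le e^{-\Delta/2}.\qquad\blacksquare
$$

**Constant signals.** Let $J=1$, $n\ge2$ and $S_k=\varepsilon_1+\dots+\varepsilon_k$. By (1), $R=\{\max_k|S_k-kS_n/n|\le\lambda\}$. Kolmogorov's maximal inequality gives
$$
\mathbb P(R^c)\le\mathbb P\Big(\max_k|S_k|>\lambda/2\Big)\le4n\sigma^2/\lambda^2.
$$
For $k=\lfloor n/2\rfloor$, the variable $S_k-kS_n/n$ is centred normal with variance at least $2n\sigma^2/9$. So $\mathbb P(R)\to1$ if and only if $\lambda/(\sigma\sqrt n)\to\infty$.

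## 3. Why the printed hypotheses must be changed

The error in [8] occurs at its display (A.4). The inequality $|\varepsilon_i-\varepsilon_{i-1}|<4\lambda$ makes one differenced subgradient equation solvable. But neighbouring equations share their unknown subgradients, so they need not be solvable simultaneously. The following examples rule out three natural ways of keeping (H).

### Excluding staircases does not suffice

Let $n=2m$, and let $\mu$ consist of $m$ zeros followed by $m$ ones. Take $\sigma=n^{-1/2}$ and $\lambda=1$. Then (H) holds for large $n$.

On $R$, condition (1) gives $z_{m-1}\le\lambda=z_m$, that is, $y_m\le\hat\mu_m$. By (2), this says $y_m-\bar y_1\le1/m$. The left side is centred normal with standard deviation asymptotic to $n^{-1/2}$. Hence $\limsup\mathbb P(R)\le1/2$, which disproves the printed theorem.

### Choosing $\lambda$ from the data does not suffice

**Proposition 2.** For every nonconstant $\mu$,
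$$
\mathbb P(R\text{ holds for some }\lambda>0)\le\prod_{B_j\text{ a staircase block}}\frac1{b_j}.
$$

*Proof.* Consider a staircase block of length $b$, which by symmetry we take to be descending. Here $h=0$. By (3), $R$ requires all the partial sums $W_k=kM_k$ of its centred errors to be at most $0$. This event does not involve $\lambda$.

We use the classical cyclic shift argument (see [12]). We have $W_0=W_b=0$, and $W_0,\dots,W_{b-1}$ are almost surely distinct. Exactly one of the $b$ cyclic shifts of the centred errors has all partial sums at most $0$, namely the one starting just after the maximum of $W$. The shifts have the same law, so the event has probability $1/b$. Different blocks are independent. ∎

For example, take values $0,1,2$ on three blocks of length $n/3$, with $\sigma=n^{-1/2}$ and $\lambda=1$. Then (H) holds for large $n$, but no tuning recovers the signal with probability above $3/n$. For the numerical example in [8, Section 2.4], the bound is $10^{-4}$.

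### Changing the estimator does not suffice

Take $\sigma=n^{-1/2}$, $\alpha=\sigma n^{-3/4}$ and $\lambda=\sigma\log n$. For each of the $N\sim n/3$ integers $t\in[n/3,2n/3]$, let $\mu^{(t)}_i=\alpha\mathbf 1\{i>t\}$. All these signals satisfy (H) for large $n$. Write $\mathbb P_t$ for the law of the data, and $\mathbb P_0$ for the law of pure noise.

Given any estimator, let $E_t$ be the event that it reports a single jump, located just after $t$. These events are disjoint, so $\mathbb P_0(E_t)\le1/N$ for some $t$. The likelihood ratio $d\mathbb P_t/d\mathbb P_0$ has second moment $\exp(\|\mu^{(t)}\|_2^2/\sigma^2)\le e$ under $\mathbb P_0$. By Cauchy–Schwarz,
$$
\mathbb P_t(E_t)\le\sqrt{e/N}\to0 .
$$

## 4. Consequences

The bound $Q(t)\le e^{-t^2/2}/(t\sqrt{2\pi})$ for $t>0$ shows that
$$
NQ(t)\to0\qquad\text{whenever } t\to\infty\text{ and }t\ge\sqrt{2\log N}. \tag{4}
$$

### A replacement in the form of the original theorem

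**Corollary 3.** Suppose that $J\ge2$, that no staircase block has length at least 2, and that for some $t>0$,
$$
\sigma t\,b_{\max}\ \le\ \lambda\ \le\ \frac{b_{\min}\alpha}{4}-\sigma t\sqrt{\frac{b_{\min}}8}.
$$
Then $\mathbb P(R)\ge1-8JQ(t)$. In particular, $\mathbb P(R)\to1$ if $t\to\infty$ and $t\ge\sqrt{2\log J}$.

*Proof.* If $b_j\ge2$, then $h_j\ge\lambda/b_{\max}\ge\sigma t$, so $p_j\le Q(t)$. Also
$$
\alpha-h_j-h_{j+1}\ge\alpha-4\lambda/b_{\min}\ge\sigma t\sqrt{2/b_{\min}},
$$
so $q_j\le Q(t)$. Apply Theorem 1 and (4). ∎

The two main changes from (H) are forced. A staircase block of length at least 2 has $p_j=1/2$. And if $b_{\max}\ge2$, the longest block has $p_j\ge Q\big(2\sqrt2\,\lambda/(\sigma b_{\max})\big)$, so recovery requires $\lambda/(\sigma b_{\max})\to\infty$.

### A sharp threshold

**Corollary 4.** Let $\mu$ have $J\to\infty$ blocks of common length $b\ge2$, with alternating jumps of size $\alpha$. Put
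$$
\alpha_*=\sigma\sqrt{2\log J}\,\Big(2\sqrt{1-1/b}+\sqrt{2/b}\Big).
$$
If $\alpha\ge\alpha_*$, then $\mathbb P(R)\to1$ for a suitable deterministic sequence $\lambda$. If $\alpha\le(1-\eta)\alpha_*$ for a fixed $\eta\in(0,1)$, then $\mathbb P(R)\to0$ for every deterministic sequence $\lambda$.

*Proof.* Put $h=2\lambda/b$, $u=h/(\sigma\sqrt{1-1/b})$ and $v=(\alpha-2h)/(\sigma\sqrt{2/b})$. Then $\alpha/\sigma=2u\sqrt{1-1/b}+v\sqrt{2/b}$, and
$$
(J-3)\big(Q(u)+Q(v)\big)\le\Delta\le J\big(Q(u)+Q(v)\big)+2Q(u/2).
$$
In the first case, choose $\lambda$ so that $u=\sqrt{2\log J}$. Then $v\ge u$, and $\Delta\to0$ by (4). In the second case, $\min(u,v)\le(1-\eta)\sqrt{2\log J}$ for every $\lambda$, so $\Delta\ge J^{1-(1-\eta)^2-o(1)}\to\infty$. Apply Theorem 1. ∎

### The results of [8] that rest on Theorem 2.3

Soft-thresholding at level $\tau$ is the map $w\mapsto\operatorname{sgn}(w)(|w|-\tau)_+$. The *fused lasso* $\hat\mu^{\rm FL}$ adds $\lambda_1\|x\|_1$ to our objective. It equals $\hat\mu$ soft-thresholded at $\lambda_1$ [2, Proposition 1]. The *fused adaptive lasso* $\hat\mu^{\rm FAL}$ of [8] averages $y$ over each block of $\hat\mu$ and soft-thresholds that average at $\lambda_1/\sqrt{\text{block length}}$.

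Let $J\ge2$. Let $K$ be the number of nonzero $\nu_j$, let $\rho$ be their smallest absolute value, and put $H=2\lambda/b_{\min}$.

**Corollary 5.**

(a) If $H\le\lambda_1\le\rho-H$, then $\hat\mu^{\rm FL}$ has the same blocks and coordinate signs as $\mu$, except with probability at most
$$
4\Delta+2(J-K)\,Q\!\left(\frac{\sqrt{b_{\min}}(\lambda_1-H)}\sigma\right)+K\,Q\!\left(\frac{\sqrt{b_{\min}}(\rho-\lambda_1-H)}\sigma\right).
$$

(b) For any $\lambda_1>0$, the same holds for $\hat\mu^{\rm FAL}$, except with probability at most
$$
4\Delta+2(J-K)\,Q(\lambda_1/\sigma)+K\,Q\big((\rho\sqrt{b_{\min}}-\lambda_1)/\sigma\big).
$$

(c) Let $\lambda_1=2\sigma\sqrt{\log\hat J}$, where $\hat J$ is the number of blocks of $\hat\mu$. With probability at least $1-4\Delta-1/J$,
$$
\|\hat\mu^{\rm FAL}-\mu\|_2^2\le\sum_{j=1}^J\min\{b_j\nu_j^2,\ 16\sigma^2\log J\}.
$$

*Proof.* On $R$, the two estimators threshold $\xi_j$ at $\lambda_1$ and $\bar y_j$ at $\tau_j=\lambda_1/\sqrt{b_j}$, respectively. Unconditionally, $\bar y_j\sim N(\nu_j,\sigma^2/b_j)$ and $|\xi_j-\bar y_j|\le H$. A union bound over $R^c$, two tails for each zero block, and one tail for each nonzero block gives the stated bounds for the signs in (a) and (b).

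When the signs are correct, adjacent blocks almost surely stay distinct. Indeed, no two zero blocks are adjacent. In (a), thresholding is injective where it is nonzero. In (b), a tie between nonzero values has probability zero.

For (c), $\hat J=J$ on $R$, so take $\tau_j=2\sigma\sqrt{(\log J)/b_j}$. The inequalities $|\bar y_j-\nu_j|\le\tau_j$ all hold except with probability at most $2JQ(2\sqrt{\log J})\le1/J$. When they hold, each thresholded value lies between $0$ and $\nu_j$ and within $2\tau_j$ of $\nu_j$. Square, multiply by $b_j$, and sum. ∎

By (4), the numbered conditions of Theorem 2.5 and Proposition 2.6 of [8] make the last two terms in (a) and (b), respectively, tend to zero. Both results therefore hold once "the conditions of Theorem 2.3" is replaced by $\Delta\to0$.

Part (c) gives the oracle inequality (2.15) of [8] when $\Delta\to0$ and $J\to\infty$. To see this, fix a comparison vector $w$. A true block on which $w$ vanishes identically contributes $b_j\nu_j^2$ to $\|w-\mu\|_2^2$. Every other true block contributes at least $32\sigma^2\log J$ to the complexity term $V(w)$ of [8]. So the bound in (c) is at most $\|w-\mu\|_2^2+V(w)$.
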